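\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\PassOptionsToPackage{hyphens}{url}\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{{\mathbb{N}^*}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\raz}{\mathbf{1}}
\newcommand{\tend}[2]{\xrightarrow[#1\to#2]{}}
\newcommand{\Ch}{\textup{(\textbf{Ch})}}
\newcommand{\Chone}{\textup{(\textbf{Ch1})}}
\newcommand{\Sa}{\textup{(\textbf{S})}}
\newcommand{\Sz}{\textup{(\textbf{S}$_0$)}}
\newcommand{\Sas}{\textup{(\textbf{S-strong})}}
\newcommand{\Szs}{\textup{(\textbf{S}$_0$\textbf{-strong})}}

\title{From the Chowla conjecture to the Sarnak conjecture\\ by a Riesz product}
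\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a sequence in $\{-1,0,1\}^{\NS}$ with the Chowla property is orthogonal to every completely deterministic sequence. The proof takes the logarithm of a product of mean one, and uses nothing about entropy except its definition. It needs only the correlations without squares, which settles a question of El~Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue. We also shorten the proof of their theorem that the two forms of the Sarnak property are equivalent.
\end{abstract}

\tableofcontents

\section{Introduction}

The M\"obius function $\mob\colon\NS:=\{1,2,\dots\}\to\{-1,0,1\}$ equals $(-1)^k$ on products of $k\geq0$ distinct primes and vanishes elsewhere. Two conjectures describe the expected randomness of its signs. The first, going back to Chowla~\cite{Cho}, predicts that $z=\mob$ satisfies
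\begin{equation}\label{eq:ch}
\sum_{n\leq N}z^{i_0}(n+a_0)\cdots z^{i_r}(n+a_r)={\rm o}(N)
\end{equation}
whenever $0=a_0<\dots<a_r$ and the exponents $i_s\in\{1,2\}$ include a~$1$. The second, due to Sarnak~\cite{Sarnak}, predicts that $z=\mob$ satisfies
\begin{equation}\label{eq:s}
\sum_{n\leq N}f(T^nx)z(n)={\rm o}(N)
\end{equation}
whenever $T$ is a zero entropy homeomorphism of a compact metric space $X$, $f\in C(X)$ and $x\in X$. Sarnak showed that the second conjecture follows from the first.

El Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue~\cite{AKLR} regard these two statements as conditions, called \Ch{} and \Sz, on an arbitrary $z\in\{-1,0,1\}^{\NS}$. They add a third condition \Sa, in which $T$ may have any entropy, provided that the point $x$ is completely deterministic. Their main theorem \cite[Theorem~4.10]{AKLR}, which they attribute to Sarnak, reads
$$
\Ch\implies\Sa.
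$$

The proofs known to us are of two kinds. The ergodic proof in~\cite{AKLR} identifies the measures for which $z$ is quasi-generic, shows that they give relatively K extensions, and concludes with the Pinsker formula and Thouvenot's relative disjointness theorem~\cite{Thouvenot}. Shi~\cite{Shi} follows this scheme for complex sequences, and a variant due to Veech goes through the Pinsker factor, see~\cite{KKLR}. Sarnak's combinatorial proof, presented by Tao~\cite{Tao}, is more elementary. It estimates high moments of short weighted sums of $z$, derives a large deviation bound, and takes a union bound over the blocks of a discretization of $(f(T^nx))$. It yields \Sz, and a further approximation argument is needed to reach~\Sa.

Our aim is to replace these arguments with a single inequality. The correlations of $z$ are used only to see that a positive product $\prod_i(1+c_iz(n+i))$ has mean one. We average such products over the blocks produced by $x$ and take the logarithm. No moment estimates, tail bounds, typical blocks, conditional expectations or disjointness theorems are involved. Moreover, the expanded product contains no squares. So if \Chone{} denotes~\eqref{eq:ch} with all exponents equal to~$1$, we obtain in Section~\ref{se:main} the stronger statement
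$$
\Chone\implies\Sa.
$$

The proof of the main theorem is complete at that point. The next two sections recover the other implications between these conditions established in~\cite{AKLR}. In Section~\ref{se:strong} we deduce
$$
\Ch\iff\Szs\iff\Sas,
$$
where the strong conditions combine~\eqref{eq:ch} and~\eqref{eq:s}. Section~\ref{se:SS0} contains a short proof of
$$
\Sz\iff\Sa.
$$
Finally, in Section~\ref{se:squares} we answer \cite[Question~5.8]{AKLR}: no sequence of zero topological entropy satisfies \Chone{} without satisfying \Ch. None of our proofs relies on a result of~\cite{AKLR}.

\section{Preliminaries}

\subsection{Measure-theoretical dynamical systems}

Logarithms are natural. If a random variable $Y$ takes finitely many values, the value $B$ having probability $p(B)$, then its \emph{entropy} is
$$
H(Y):=-\sum_Bp(B)\log p(B)=-\E\log p(Y).
$$
Let $T$ preserve a probability measure $\kappa$ on $X$. For a measurable set $A\subset X$, let $H_k(A)$ be the entropy of the random block
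\begin{equation}\label{eq:name}
(\raz_A,\raz_A\circ T,\dots,\raz_A\circ T^{k-1})\in\{0,1\}^k.
\end{equation}
Then $\lim_k H_k(A)/k$ is the entropy of $T$ with respect to the partition $\{A,X\setminus A\}$. Since $h(T,\kappa)$ is defined as the supremum of such entropies over all finite partitions,
\begin{equation}\label{eq:zero}
h(T,\kappa)=0\implies \frac{H_k(A)}{k}\tend{k}{\infty}0\quad\text{for each measurable }A.
\end{equation}

\subsection{Topological dynamical systems}

Let $T$ be a homeomorphism of a compact metric space $X$. A point $x\in X$ is \emph{quasi-generic} for a measure $\kappa$ along an increasing sequence $(N_j)$ if
$$
\frac1{N_j}\sum_{n\leq N_j}\delta_{T^nx}\tend{j}{\infty}\kappa\quad\text{weakly}.
$$
Such a limit is $T$-invariant. By compactness, every increasing sequence has a subsequence along which the limit exists.

\begin{Def}[see \cite{Weiss}]
The point $x$ is \emph{completely deterministic} if $h(T,\kappa)=0$ whenever $x$ is quasi-generic for $\kappa$.
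\end{Def}

The variational principle~\cite{Wa} gives $h(T,\kappa)\leq h_{top}(T)$. Hence a system of zero topological entropy has only completely deterministic points.

Sequences indexed by $\NS$ are extended by zeros to $\Z$, and $S$ is the left shift on $\{-1,0,1\}^\Z$, so that $(S^nv)(i)=v(n+i)$. The topological entropy of $S$ on the orbit closure of $v$ is
$$
h_{top}(v)=\lim_{n\to\infty}\frac1n\log p_n(v),
$$
where $p_n(v)$ counts the blocks of length $n$ in $v$, see~\cite{Wa}.\footnote{The extension by zeros adds at most $n$ blocks of length $n$, so it does not affect the limit.} If at most $L$ blocks of length $k$ appear in $v$ to the right of some position $M\geq0$, then $p_{qk}(v)\leq qk+M+L^q$ for all $q\geq1$, whence
\begin{equation}\label{eq:count}
h_{top}(v)\leq\frac1k\log L.
\end{equation}

\section{The Chowla condition vs.\ the Sarnak condition}

\subsection{Basic definitions}

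Let $z\in\{-1,0,1\}^{\NS}$. By an \emph{odd monomial} in $z$ we mean a sequence
\begin{equation}\label{eq:mono}
u(n)=z^{i_0}(n+a_0)\cdots z^{i_r}(n+a_r),\quad n\in\NS,
\end{equation}
where $r\geq0$, $0=a_0<\dots<a_r$, $i_s\in\{1,2\}$, and $i_s=1$ for at least one $s$.

\begin{Def}[\cite{AKLR}]
The sequence $z$ satisfies \Ch{} if $\sum_{n\leq N}u(n)={\rm o}(N)$ for every odd monomial $u$ in $z$. It satisfies \Chone{} if this holds for the monomials with $i_0=\dots=i_r=1$.
\end{Def}

\begin{Def}[\cite{AKLR}]
The sequence $z$ satisfies \Sa{} if~\eqref{eq:s} holds for all homeomorphisms $T$ of compact metric spaces $X$, all $f\in C(X)$ and all completely deterministic $x\in X$. It satisfies \Sz{} if this holds under the additional assumption $h_{top}(T)=0$.
\end{Def}

\subsection{\texorpdfstring{\Ch{} implies \Sa}{(Ch) implies (S)}}\label{se:main}

\begin{Th}\label{th:main}
\Chone{} implies \Sa. In particular, \Ch{} implies \Sa.
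\end{Th}

\begin{Remark}
The closest earlier argument is Sarnak's~\cite{Tao}, from which we keep the plan of treating one fixed block and then summing over blocks. The two devices that shorten it are classical. Riesz products were used by Azuma~\cite{Azuma} to bound exponential moments under assumption~\eqref{eq:mult} below. Inequality~\eqref{eq:kelly} is a form of Gibbs' inequality, familiar from Kelly's bound~\cite{Kelly} on the value of side information to a gambler. Entropy also serves to pass from a fixed pattern to a random one in Tao's work~\cite{Tao2}.
\end{Remark}

\begin{Lemma}\label{lm:riesz}
Let $(Y_i,Z_i)_{i\geq0}$ be a stationary process with values in $\{0,1\}\times[-1,1]$. Assume that
\begin{equation}\label{eq:mult}
\E\prod_{i\in I}Z_i=0\quad\text{for each finite nonempty }I\subset\{0,1,2,\dots\}.
\end{equation}
Then, for each $k\geq1$,
$$
\bigl(\E(Y_0Z_0)\bigr)^2\leq\frac4k\,H(Y_0,\dots,Y_{k-1}).
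$$
\end{Lemma}

\begin{proof}
Set $t:=\frac12\E(Y_0Z_0)\in[-\frac12,\frac12]$, and let $p$ be the distribution of $Y:=(Y_0,\dots,Y_{k-1})$. For a fixed block $B\in\{0,1\}^k$, the product
$$
R_B:=\prod_{i=0}^{k-1}\bigl(1+tB(i)Z_i\bigr)
$$
is positive. Expanding it and using~\eqref{eq:mult}, we get $\E R_B=1$. At each point of the probability space, $p(Y)R_Y$ is one of the terms of the sum $\sum_Bp(B)R_B$. As $\log s\leq s-1$, it follows that
\begin{equation}\label{eq:kelly}
\E\log R_Y-H(Y)=\E\log\bigl(p(Y)R_Y\bigr)\leq\sum_Bp(B)\,\E R_B-1=0.
\end{equation}
Now $\log(1+s)\geq s-s^2$ for $s\geq-\frac12$.\footnote{The difference vanishes at $0$ and has derivative $s(1+2s)/(1+s)$.} Therefore, by stationarity,
\[
H(Y)\geq\E\log R_Y=k\,\E\log(1+tY_0Z_0)\geq k\bigl(t\,\E(Y_0Z_0)-t^2\bigr)=kt^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $z$ satisfy \Chone, let $x\in X$ be completely deterministic for $T$, and let $f\in C(X)$. By compactness, it is enough to prove~\eqref{eq:s} along each sequence $(N_j)$ along which $(x,z)$ is quasi-generic, under $T\times S$, for some measure $\rho$ on $X\times\{-1,0,1\}^\Z$. In this case
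\begin{equation}\label{eq:limit}
\frac1{N_j}\sum_{n\leq N_j}f(T^nx)z(n)\tend{j}{\infty}\int f(y)w(0)\,d\rho(y,w).
\end{equation}
The point $x$ is quasi-generic for the projection $\kappa$ of $\rho$ on $X$, so $h(T,\kappa)=0$.

Fix a Borel set $A\subset X$. The variables $Y_i(y,w):=\raz_A(T^iy)$ and $Z_i(y,w):=w(i)$ form a stationary process under $\rho$. For a finite nonempty set $I$, condition \Chone{} applied to the shifts $I-\min I$ gives
$$
\E\prod_{i\in I}Z_i=\lim_{j\to\infty}\frac1{N_j}\sum_{n\leq N_j}\prod_{i\in I}z(n+i)=0.
$$
Hence, by Lemma~\ref{lm:riesz} and~\eqref{eq:zero},
$$
\Bigl(\int\raz_A(y)w(0)\,d\rho(y,w)\Bigr)^2\leq\frac{4H_k(A)}{k}\tend{k}{\infty}0.
$$
Since $f$ is a uniform limit of linear combinations of indicators of Borel sets, the integral in~\eqref{eq:limit} vanishes.
\end{proof}

\begin{Remark}
The same proof applies to any sequence with values in $[-1,1]$ satisfying \Chone.
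\end{Remark}

\subsection{\texorpdfstring{\Ch{} is equivalent to the strong Sarnak conditions}{(Ch) is equivalent to the strong Sarnak conditions}}\label{se:strong}

\begin{Def}[\cite{AKLR}]
The sequence $z$ satisfies \Sas, respectively \Szs, if every odd monomial in $z$ satisfies \Sa, respectively \Sz.
\end{Def}

\begin{Prop}[{\cite[Proposition~4.19]{AKLR}}]
If $z$ satisfies one of \Ch, \Szs{} and \Sas, then it satisfies all three.
\end{Prop}

The reduction to Theorem~\ref{th:main} is the parity argument of~\cite{AKLR}, written with polynomials.

\begin{proof}
\Sas{} contains \Szs, and \Szs{} for the one-point system is \Ch. Assume \Ch{} and let $u$ be as in~\eqref{eq:mono}. Given $0=b_0<\dots<b_q$, define integers $e_c\geq0$ by the polynomial identity
$$
\sum_ce_c\xi^c=\Bigl(\sum_{s=0}^ri_s\xi^{a_s}\Bigr)\Bigl(\sum_{l=0}^q\xi^{b_l}\Bigr).
$$
Then $e_0>0$ and
$$
\prod_{l=0}^qu(n+b_l)=\prod_{c:\,e_c>0}z^{e_c}(n+c).
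$$
Both polynomial factors are nonzero modulo $2$, so some $e_c$ is odd. Since $z^3=z$, the last product is an odd monomial in $z$. Thus $u$ satisfies \Chone, and hence \Sa{} by Theorem~\ref{th:main}.
\end{proof}

\subsection{\texorpdfstring{\Sz{} is equivalent to \Sa}{(S0) is equivalent to (S)}}\label{se:SS0}

\begin{Th}[{\cite[Theorem~4.24]{AKLR}}]\label{th:SS0}
A sequence $z\in\{-1,0,1\}^{\NS}$ satisfies \Sz{} if and only if it satisfies \Sa.
\end{Th}

As in~\cite{AKLR}, where the starting point is a criterion of Weiss~\cite{Weiss}, we discretize $f$, discard blocks of small measure, and so approximate a coding of the orbit by a sequence of zero topological entropy. There the approximation is a limit of successive recodings over growing alphabets. Here we erase the unlikely blocks of the original sequence at all scales at once.

\begin{Lemma}\label{lm:erase}
Let $x$ be quasi-generic along $(N_j)$ for a measure $\kappa$ with $h(T,\kappa)=0$. Let $A\subset X$ be a Borel set with $\kappa(\partial A)=0$, and put $u(n):=\raz_A(T^nx)$ for $n\in\NS$. Then for each $\vep>0$ there exists $v\in\{0,1\}^{\NS}$ such that $h_{top}(v)=0$ and
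\begin{equation}\label{eq:close}
|\{1\leq n\leq N_j: v(n)\neq u(n)\}|\leq\vep N_j\quad\text{for all }j.
\end{equation}
\end{Lemma}

\begin{proof}
For $B\in\{0,1\}^k$, let $p(B)$ be the $\kappa$-measure of the set on which~\eqref{eq:name} equals $B$. The boundary of this set lies in the null set $\bigcup_iT^{-i}\partial A$. Weak convergence implies convergence on sets with null boundary, so $B$ appears in $u$ with frequency $p(B)$ along $(N_j)$.

By~\eqref{eq:zero}, there are $k_1<k_2<\dots$ with $H_{2k_m+1}(A)<\vep2^{-m}k_m/m$. Call a block $B$, of any length, \emph{$m$-light} if $p(B)<e^{-k_m/m}$. As $\kappa$ is invariant, a block containing an $m$-light block is itself $m$-light. By Markov's inequality for $-\log p$, the $m$-light blocks of length $2k_m+1$ have total measure less than $\vep2^{-m}$. This total measure is the density along $(N_j)$ of
$$
E_m:=\{n>k_m: u|_{[n-k_m,n+k_m]}\text{ is $m$-light}\}.
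$$
Hence we can choose $M_m\geq k_m$ so large that
\begin{equation}\label{eq:Em}
|\{n\in E_m: M_m<n\leq N_j\}|\leq\vep2^{-m}N_j\quad\text{for all }j.
\end{equation}

Call an interval $I\subset\NS$ \emph{bad} if, for some $m$,
$$
|I|=k_m,\qquad \min I>M_m,\qquad u|_I\text{ is $m$-light}.
$$
Let $v$ be $0$ on the union of all bad intervals, and equal to $u$ elsewhere. Each point $n$ of a bad interval $I$ of length $k_m$ belongs to $E_m$, because $I\subset[n-k_m,n+k_m]$. Summing~\eqref{eq:Em} over $m\geq1$, we obtain~\eqref{eq:close}.

It remains to count blocks. Fix $m$, and let $J$ be an interval of length $k_m$ to the right of $\max(M_1,\dots,M_m)$. If $J$ is bad, then $v|_J=0$. Otherwise $u|_J$ is not $m$-light, which leaves at most $e^{k_m/m}$ possibilities for it. The block $u|_J$ determines which subintervals of $J$ are bad, since their lengths are at most $k_m$ and the condition on $\min I$ holds automatically. Every other bad interval meeting $J$ contains an endpoint of $J$, so together these intervals erase a prefix and a suffix of $J$, possibly empty. Thus $v|_J$ is determined by $u|_J$ and two numbers from $\{0,\dots,k_m\}$. By~\eqref{eq:count},
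\[
h_{top}(v)\leq\frac1{k_m}\log\bigl(1+(k_m+1)^2e^{k_m/m}\bigr)\tend{m}{\infty}0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SS0}]
\Sz{} is a special case of \Sa. Conversely, assume \Sz, let $x$ be completely deterministic, and let $f\in C(X)$, which we may take to be real. It is enough to prove~\eqref{eq:s} along each sequence $(N_j)$ along which $x$ is quasi-generic for some measure $\kappa$.

Let $\kappa(\partial A)=0$ and $\vep>0$, and take $v$ from Lemma~\ref{lm:erase}. Applying \Sz{} to the orbit closure of $v$ and the function $w\mapsto w(0)$, we get $\sum_{n\leq N}v(n)z(n)={\rm o}(N)$. Since $\vep$ in~\eqref{eq:close} is arbitrary,
\begin{equation}\label{eq:ind}
\frac1{N_j}\sum_{n\leq N_j}\raz_A(T^nx)z(n)\tend{j}{\infty}0.
\end{equation}
We have $\kappa(\{f=c\})=0$ for all but countably many $c$. If $c<c'$ are two such levels, then $A=\{c<f\leq c'\}$ has null boundary. The function $f$ is a uniform limit of linear combinations of indicators of these sets, so~\eqref{eq:ind} holds with $f$ in place of $\raz_A$.
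\end{proof}

\section{\texorpdfstring{\Ch{} vs.\ \Chone}{(Ch) vs. (Ch1)}}\label{se:squares}

Condition \Chone{} is strictly weaker than \Ch, by \cite[Example~5.6]{AKLR}. That example has positive entropy, and \cite[Question~5.8]{AKLR} asks whether there is one with $h_{top}(z)=0$. The answer is negative.

\begin{Cor}
Let $z\in\{-1,0,1\}^{\NS}$ be completely deterministic under $S$, as is the case when $h_{top}(z)=0$. If $z$ satisfies \Chone, then its support has density zero. In particular, $z$ satisfies \Ch.
\end{Cor}

\begin{proof}
By Theorem~\ref{th:main}, we may use~\eqref{eq:s} with $T=S$, $x=z$ and $f(w)=w(0)$. This gives $\sum_{n\leq N}z^2(n)={\rm o}(N)$. Every odd monomial $u$ in $z$ satisfies $|u(n)|\leq z^2(n)$, and \Ch{} follows.
\end{proof}

\end{document}
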